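# Output cooperation over unknown dynamic edges: network-independent controllers and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiang, Li and Hill solved the output cooperation problem for linear networks with dynamic edges under three restrictions: the nodes must be passifiable, the edges must be strictly positive real, and all nodes must share a gain lying below an unknown, network-dependent bound. We construct local controllers that use no information about the network and no shared gain. They work on every network covered by that theorem, and more generally whenever an explicit spectral radius μ, determined by the unstable zeros of the nodes and the losses of the edges, is less than 1. For identical nodes the threshold is sharp on every graph. If time-varying edges are admitted, it is sharp even against centralized nonlinear controllers. For minimum-phase nodes of any relative degree, the edges need only be stable and dissipative at the reference frequencies.

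## 1. The problem and known results

A connected graph with $N\ge2$ nodes and incidence matrix $H=(h_{ij})$ carries node and edge systems

$$
\begin{aligned}
\dot x_i&=A_ix_i+B_iu_i+D_iv_i, & y_i&=C_ix_i, & v_i&=-\textstyle\sum_jh_{ij}w_j,\\
\dot z_j&=E_jz_j+F_js_j, & w_j&=G_jz_j, & s_j&=\textstyle\sum_ih_{ij}y_i,
\end{aligned}\tag{1}
$$

with $y_i,v_i,s_j,w_j\in\mathbb R^p$. Put $Y_j(\lambda)=G_j(\lambda I-E_j)^{-1}F_j$. We drop indices when discussing a single node or edge.

Let $\Omega$ be a finite nonempty subset of the imaginary axis, closed under conjugation. Let $\mathcal T$ denote the real vector signals $\sum_{\lambda\in\Omega}c_\lambda e^{\lambda t}$. As in [1], node $i$ measures $x_i,v_i$ and knows its own reference $\bar v_i\in\mathcal T$. We assume $\sum_i\bar v_i=0$, which is necessary because $\sum_iv_i=0$.

We say that **cooperation holds** if, for every initial state:

- the node and controller states exist on $[0,\infty)$ and are bounded;
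- each $v_i-\bar v_i$ lies in $L^2$ and tends to $0$;
- each $x_i$ is asymptotic to an element of $\mathcal T$.

A node is **regular** if $(A,B)$ is stabilizable and

$$\operatorname{rank}\begin{bmatrix}A-\lambda I&B\\C&0\end{bmatrix}=\dim x+p\tag{2}$$

for all $\lambda\in\Omega$. It is **minimum phase** if (2) holds whenever $\operatorname{Re}\lambda\ge0$.

An edge is **SPR** (strictly positive real) if $F$ has full column rank and some $P>0$ satisfies $PE+E^TP<0$ and $PF=G^T$. It has **index** $\delta>0$ if such a $P$ also satisfies $PE+E^TP+2\delta G^TG\le0$. Every SPR edge has some positive index. For an RL line, the resistance is an index.

**The theorem to be improved.** Theorem 5 of [1] assumes SPR edges and the following hypothesis.

> **(A5)** State feedback with a $p$-copy internal model makes each node Hurwitz and passive from $v_i$ to $y_i$.

This hypothesis implies regularity [1, §3.2]. The theorem gives cooperation when all nodes use a common gain $\epsilon<\epsilon^*$, where $\epsilon^*$ depends on the whole network. Hypothesis (A5) is verified there only for minimum-phase nodes with $D=B$ and $CB$ symmetric positive definite. The paper leaves open the feasibility of (A5) in general, the removal of the common parameters, and the determination of $\epsilon^*$.

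**Other results.** The closest work I know is the following.

- Proskurnikov and Mazo [2, Theorem 6] synchronize agents with *given* passivity shortages $\alpha_i$ over static couplings of weighted degree $d_i$, provided $\alpha_id_i<1/2$. Su, Khong and Su [3] give plug-and-play conditions of this kind for static nonlinear couplings.
- Wang, Chen and Qiu [4, Theorem 1] prove synchronization over dynamic edges under joint phase conditions on nodes and edges at all frequencies.
- Bürger and De Persis [5] design the edge dynamics themselves.
- The adaptive schemes [6, 7] avoid global graph information, but use relative measurements or communication. Neither is available in (1).

The balance between node shortage and edge excess used below is that of [2, 3]. What is new, to my knowledge, is that each node attains its *best possible* shortage without knowing the network, that this solves the cooperation problem up to a sharp threshold, and that minimum-phase nodes need no passivity of the edges away from $\Omega$.

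## 2. Results

A **zero block** of a node is a real triple $(W,\Lambda,\Gamma)$, with $W\ne0$ of full row rank, such that

$$WB=0,\qquad WA=\Lambda W+\Gamma C,\qquad \Lambda+\Lambda^T\ge0.$$

Whatever the control, $\xi=Wx$ obeys

$$\dot\xi=\Lambda\xi+\Gamma y+WDv.\tag{3}$$

If $c^*\Lambda=\lambda c^*$ with $c\neq0$, then $[c^*W,\ -c^*\Gamma]$ annihilates the matrix in (2). So a minimum-phase node has no zero blocks. For a regular node, $\Lambda$ has no eigenvalue in $\Omega$, and $\Gamma\neq0$ by stabilizability.

Using the Frobenius inner product, define the **deficit** of a regular node by

$$\rho=\max\Big\{0,\ \sup_{\text{zero blocks}}\frac{\langle\Gamma,WD\rangle}{\|\Gamma\|_F^2}\Big\}.$$

Section 3 shows that $\rho$ is finite and is the value of a semidefinite program. For edges with indices $\delta_j$, put

$$L=H\operatorname{diag}(\delta_j^{-1})H^T,\qquad \mu=\text{the spectral radius of }\operatorname{diag}(\rho_i)L.$$

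**Theorem 1.** Every regular node has a controller of order $p|\Omega|+1$ that measures only $x_i,v_i$ and is built from $(A_i,B_i,C_i,D_i)$, $\Omega$ and $\bar v_i$ alone, with the following properties.

**(a)** Cooperation holds on every connected network of regular nodes and SPR edges with $\mu<1$.

**(b)** Nodes satisfying (A5) and minimum-phase nodes have $\rho=0$. Any mixture of such nodes therefore cooperates on every connected graph, with arbitrary SPR edges.

**(c)** For each $r_i>\rho_i$ there is also a linear time-invariant (LTI) version of order $p|\Omega|$. These versions give cooperation, with exponential convergence, whenever $\operatorname{diag}(r_i)L$ has spectral radius less than 1. The local conditions $2r_i\sum_{j\ni i}\delta_j^{-1}<1$ suffice.

**Theorem 2 (non-passive edges).** If all nodes are minimum phase, the controllers of Theorem 1(a) give cooperation on every connected graph for all edges with $E_j$ Hurwitz and

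$$Y_j(\lambda)+Y_j(\lambda)^*>0\qquad(\lambda\in\Omega).\tag{4}$$

For $\bar v=0$, the proofs also give output synchronization, $y_i-y_l\to0$.

To state the converse, call a causal map $s\mapsto w$ a **general edge of index $\delta$** if along each trajectory:

- **(E1)** $\int_0^t(w^Ts-\delta|w|^2)$ is bounded below;
- **(E2)** $w\in L^2$ implies $s=\dot a+b$ for some $a,b\in L^2$;
- **(E3)** $s\to0$ implies $w\to0$.

SPR edges have these properties. For $\bar v=0$, the proof of Theorem 1(a) uses nothing else. It therefore applies to general edges, provided solutions exist and continue as long as the node and controller states stay bounded.

**Theorem 3 (sharpness).** Take identical regular nodes, any connected graph, and any numbers $\delta_j>0$ with $\mu>1$. Let $\bar v=0$.

**(a)** For every LTI local controller, used at all nodes, there are SPR edges of indices $\delta_j$ for which cooperation fails.

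**(b)** For every deterministic causal controller, even a centralized, nonlinear and time-varying one, there are general edges of indices $\delta_j$ for which cooperation fails.

**Example.** The node $\dot\xi=\xi+y+dv$, $\dot y=u$ is regular, is not minimum phase, and has $\rho=\max(0,d)$. For $d\ne0$ it violates (A5), since $D\neq0$ and $CD=0$. For $d<0$ it nevertheless cooperates on every SPR network. For $d>0$ the threshold is $d\,\lambda_{\max}(L)=1$.

## 3. The deficit

For a regular node put

$$\mathcal A(X,J)=\begin{bmatrix}AX+XA^T+BJ+J^TB^T&-XC^T\\-CX&0\end{bmatrix}.$$

It is classical in $H^\infty$ theory that unstable zeros govern inequalities of this type. We prove the form we need by duality, in the style of Rantzer [8].

**Lemma 4.** Let $M$ be symmetric, with negative definite lower-right $p\times p$ block $M_{22}$. There exist $X>0$ and $J$ with $\mathcal A(X,J)+M<0$ if and only if

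$$\operatorname{tr}\big([W\ \Gamma]\,M\,[W\ \Gamma]^T\big)<0\quad\text{for every zero block.}$$

*Proof.* For a zero block and $X>0$,

$$\operatorname{tr}\big([W\ \Gamma]\,\mathcal A(X,J)\,[W\ \Gamma]^T\big)=\operatorname{tr}\big((\Lambda+\Lambda^T)WXW^T\big)\ge0.$$

This proves necessity.

Suppose the inequality is infeasible. Separating the convex set $\{\mathcal A(X,J)+M:X>0\}$ from the open cone of negative definite matrices gives a nonzero $R\ge0$ with $\operatorname{tr}R(\mathcal A(X,J)+M)\ge0$ for all $X>0$ and all $J$. Scaling $X$ and $J$ yields

$$\operatorname{tr}RM\ge0,\qquad R_{11}B=0,\qquad R_{11}A+A^TR_{11}-R_{12}C-C^TR_{12}^T\ge0.$$

Here $R_{11}\ne0$, since otherwise $\operatorname{tr}RM=\operatorname{tr}R_{22}M_{22}<0$. Write $R_{11}=W^TW$ with $W$ of full row rank. Then $WB=0$. Since $R\ge0$, there is $\Gamma$ with $R_{12}=W^T\Gamma$ and $R_{22}\ge\Gamma^T\Gamma$.

Put $O=WA-\Gamma C$, so that $W^TO+O^TW\ge0$. If $Wx=0$, this nonnegative form vanishes at $x$. Hence $W^TOx=0$, and so $Ox=0$. Thus $O=\Lambda W$ for some $\Lambda$, and $\Lambda+\Lambda^T\ge0$. The resulting zero block satisfies

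$$\operatorname{tr}\big([W\ \Gamma]M[W\ \Gamma]^T\big)=\operatorname{tr}RM-\operatorname{tr}\big((R_{22}-\Gamma^T\Gamma)M_{22}\big)\ge0.\qquad\square$$

In particular,

$$\mathcal A(X,J)+\begin{bmatrix}0&D\\D^T&-2rI\end{bmatrix}<0,\qquad X>0,\tag{5}$$

is feasible for $r>\rho$ and infeasible for $0<r<\rho$. Stabilizability makes it feasible for large $r$, so $\rho<\infty$.

**Lemma 5.** Suppose that, under some LTI controller, the transfer matrix $\Phi$ from $v$ to $x$ of a regular node has no poles in $\{\operatorname{Re}\lambda\ge0\}\setminus\Omega$. If $r\ge0$ and $C\Phi+rI$ is positive real, then $\rho\le r$.

*Proof.* Let $(A_m,D_m,C_m)$ be a minimal realization of $C\Phi$. The positive real lemma gives $X>0$ with

$$\mathcal M=\begin{bmatrix}A_mX+XA_m^T&D_m-XC_m^T\\D_m^T-C_mX&-2rI\end{bmatrix}\le0.$$

Take a zero block. The spectra of $A_m$ and $\Lambda$ are disjoint, so some $T$ solves $TA_m=\Lambda T+\Gamma C_m$. By (3),

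$$W\Phi=(\lambda I-\Lambda)^{-1}(\Gamma C\Phi+WD)=T(\lambda I-A_m)^{-1}D_m+(\lambda I-\Lambda)^{-1}(WD-TD_m).$$

Only the last term can have poles in the spectrum of $\Lambda$. It must therefore vanish, so $WD=TD_m$. Consequently

$$0\ge\operatorname{tr}\big([T\ \Gamma]\mathcal M[T\ \Gamma]^T\big)=\operatorname{tr}\big((\Lambda+\Lambda^T)TXT^T\big)+2\langle\Gamma,WD\rangle-2r\|\Gamma\|_F^2.$$

The first term on the right is nonnegative, so $\langle\Gamma,WD\rangle\le r\|\Gamma\|_F^2$. ∎

With $r=0$, Lemma 5 shows that (A5) implies $\rho=0$. Minimum-phase nodes have no zero blocks, so they also have $\rho=0$. Thus Theorem 1(b) follows from Theorem 1(a).

## 4. The controller

**Internal model.** Let $S_0$ be block diagonal, with a block $\left[\begin{smallmatrix}0&\omega\\-\omega&0\end{smallmatrix}\right]$ for each nonzero pair $\pm\mathrm i\omega\in\Omega$, and a $1\times1$ zero block if $0\in\Omega$. Let $q_0$ be the row with corresponding blocks $(1\ \ 0)$ and $1$. Put $S=I_p\otimes S_0$ and $Q=I_p\otimes q_0$.

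Then $S$ is skew-symmetric and $(Q,S)$ is observable, so $S-Q^TQ$ is Hurwitz. Every $\mathbb R^p$-valued element of $\mathcal T$ has the form $Qe^{St}\eta$.

By (2), one can solve, frequency by frequency, for matrices $\Pi,U$ and signals $x^0,u^0\in\mathcal T$ with

$$\Pi S=A\Pi+BU,\quad C\Pi=Q,\qquad \dot x^0=Ax^0+Bu^0+D\bar v,\quad Cx^0=0.$$

**Gain schedule.** Put $D_\varepsilon=D-\varepsilon\Pi Q^T$. For $X>0$ and $\varepsilon,r>0$, consider

$$\mathcal A(X,J)+\begin{bmatrix}0&D_\varepsilon\\D_\varepsilon^T&-2rI\end{bmatrix}<0.\tag{6}$$

For a minimum-phase node we impose the stronger inequality

$$\mathcal A(X,J)+\begin{bmatrix}D_\varepsilon D_\varepsilon^T/r&0\\0&-rI\end{bmatrix}<0.\tag{7}$$

It implies (6), because the difference of the left sides is $\left[\begin{smallmatrix}D_\varepsilon D_\varepsilon^T/r&-D_\varepsilon\\-D_\varepsilon^T&rI\end{smallmatrix}\right]\ge0$. Both inequalities define convex sets of tuples $(X,J,\varepsilon,r)$; for (7), use a Schur complement.

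For $k=1,2,\dots$ choose a solution with $r=\rho+1/k$ and $0<\varepsilon\le1/k$. For (6) this is possible because (5) is strict. For (7) it follows from Lemma 4, since there are no zero blocks.

Join consecutive solutions by line segments. Traverse the $k$-th segment with weight $3\tau^2-2\tau^3$, $0\le\tau\le1$, over a parameter interval of length $l_k\ge1$. This gives a $C^1$ path of solutions $(X,J,\varepsilon,r)(\theta)$, $\theta\ge0$.

On each segment, $X$ and $\varepsilon$ have positive lower bounds, and their derivatives are $O(1/l_k)$. Taking each $l_k$ large gives $X'\ge-X$ and $\varepsilon'\ge-\varepsilon$. Hence

$$(X^{-1})'\le X^{-1},\qquad(1/\varepsilon)'\le1/\varepsilon,\qquad\lim_{\theta\to\infty}r(\theta)=\rho,\qquad\lim_{\theta\to\infty}\varepsilon(\theta)=0.\tag{8}$$

Put $K=JX^{-1}$. By the upper-left block of (6), $A+BK(\theta)$ is Hurwitz for every $\theta$.

**Control law.** With $\tilde v=v-\bar v$ and $e=x-x^0-\Pi\eta$, the controller is

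$$
\begin{aligned}
\dot\eta&=S\eta+\varepsilon(\theta)Q^T\tilde v, & u&=u^0+U\eta+K(\theta)e,\\
\dot\kappa&=|\tilde v|^2,\quad\kappa(0)\ge3, & \theta&=\log\log\kappa.
\end{aligned}\tag{9}
$$

The idea of moving slowly through a family of controllers, driven by accumulated error, goes back to Mårtensson [9].

Substitution gives

$$\dot e=(A+BK)e+D_\varepsilon\tilde v,\qquad y=Ce+Q\eta.\tag{10}$$

Evaluating (6) on the vector $(X^{-1}e,\tilde v)$ gives

$$e^TX^{-1}\dot e\le\tilde v^TCe+r|\tilde v|^2.\tag{11}$$

For a minimum-phase node, evaluate (7) on $(X^{-1}e,-Ce/r)$ and complete the square in $\tilde v$. Since $r\le1$ in this case,

$$2e^TX^{-1}\dot e\le-|Ce|^2/r+r|\tilde v|^2\le-|Ce|^2+r|\tilde v|^2.\tag{12}$$

Changing the gains can inject energy into the network, and the nodes adapt without coordination. The double logarithm controls this effect for every network size $N$.

**Lemma 6.** Consider a solution on $[0,t^*)$, where $t^*\le\infty$, and put $\Theta=\sum_i\theta_i$. Suppose $V\ge0$ is locally absolutely continuous and

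$$\dot V\le-2g+\sum_ia_i(\theta_i)|\tilde v_i|^2+\dot\Theta V,\qquad g\ge c\sum_i|\tilde v_i|^2,$$

where $c>0$ and the $a_i$ are continuous functions tending to $0$ at infinity. Then $V$ and all $\kappa_i$ are bounded, and $\int_0^{t^*}g<\infty$.

*Proof.* Put $h=\sum_i(a_i(\theta_i)-c)_+\,\dot\kappa_i$, so that $\dot V\le-g+h+\dot\Theta V$. The function $(a_i(\log\log\kappa)-c)_+$ vanishes for large $\kappa$, so $\int_0^{t^*}h<\infty$. Since $\Theta\ge0$,

$$e^{-\Theta(t)}V(t)+\int_0^te^{-\Theta}g\le V(0)+\int_0^{t^*}h=:C_0.\tag{13}$$

Let $\kappa=\sum_i\kappa_i$. Then $g\ge c\dot\kappa$ and $e^\Theta=\prod_i\log\kappa_i\le(\log\kappa)^N$. Therefore

$$c\int_{\kappa(0)}^{\kappa(t)}\frac{d\kappa}{(\log\kappa)^N}\le C_0.$$

The integral diverges as its upper limit tends to infinity. So $\kappa$ and $\Theta$ are bounded, and (13) gives the remaining claims. ∎

## 5. Proof of Theorem 1

**Step 1: SPR edges satisfy (4) and (E1)–(E3).** For imaginary $\lambda$ and $a\ne0$, put $z=(\lambda I-E)^{-1}Fa\neq0$. Then

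$$2\operatorname{Re}a^*Y(\lambda)a=-z^*(PE+E^TP)z>0,$$

which gives (4). Differentiating $\frac12z^TPz$ along a trajectory gives (E1). Since $E$ is Hurwitz, (E3) holds.

For (E2), note that $GF=F^TPF>0$ and put $\zeta=z-F(GF)^{-1}w$. Then $\zeta^TPF=(G\zeta)^T=0$, so for some $c,c'>0$,

$$\tfrac d{dt}\zeta^TP\zeta=2\zeta^TPEz\le-c|\zeta|^2+c'|w|^2.$$

Thus $w\in L^2$ implies $\zeta,z\in L^2$. Now (E2) follows from $s=(GF)^{-1}(\dot w-GEz)$.

**Step 2: a steady state.** For $\lambda\in\Omega$, condition (4) and connectedness show that

$$(H\otimes I)\operatorname{diag}(Y_j(\lambda))(H^T\otimes I)$$

has kernel $\mathbf 1\otimes\mathbb C^p$. Its range lies in the space of zero-sum vectors, and equals that space by dimension.

Hence there are signals $y_i^\circ=Q\eta_i^\circ$, with $\dot\eta_i^\circ=S\eta_i^\circ$, whose steady-state edge responses $z_j^\circ,s_j^\circ,w_j^\circ\in\mathcal T$ produce $v_i=\bar v_i$. If $\bar v=0$, take them all zero. Tildes denote deviations from these signals.

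The deviations obey the same edge and interconnection equations, and $\dot{\tilde\eta}_i=S\tilde\eta_i+\varepsilon_iQ^T\tilde v_i$. Define

$$\varphi_j=\sum_ih_{ij}\tilde\eta_i,\qquad n_j=\sum_ih_{ij}C_ie_i,\qquad m_j=\sum_ih_{ij}\varepsilon_iQ^T\tilde v_i.$$

Then

$$\tilde s_j=Q\varphi_j+n_j,\qquad\dot\varphi_j=S\varphi_j+m_j.\tag{14}$$

**Step 3: boundedness.** By (E1), choose constants $\beta_j$ such that

$$\mathcal E_j(t)=\beta_j+\int_0^t(\tilde w_j^T\tilde s_j-\delta_j|\tilde w_j|^2)\ge0.$$

Set

$$V=\sum_i\Big(\tfrac12e_i^TX_i^{-1}e_i+\frac{|\tilde\eta_i|^2}{2\varepsilon_i}\Big)+\sum_j\mathcal E_j.$$

By (8), (11), the skew-symmetry of $S$, and the identity $\sum_i\tilde v_i^T\tilde y_i=-\sum_j\tilde w_j^T\tilde s_j$,

$$\dot V\le\sum_ir_i(\theta_i)|\tilde v_i|^2-\sum_j\delta_j|\tilde w_j|^2+\dot\Theta V.\tag{15}$$

The number $\mu$ is the largest eigenvalue of $\operatorname{diag}(\delta_j^{-1/2})H^T\operatorname{diag}(\rho_i)H\operatorname{diag}(\delta_j^{-1/2})$. Therefore

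$$\sum_i\rho_i|\tilde v_i|^2\le\mu\sum_j\delta_j|\tilde w_j|^2.$$

Apply Lemma 6 on the maximal interval of existence, with $2g=(1-\mu)\sum_j\delta_j|\tilde w_j|^2$ and $a_i=r_i-\rho_i$. The $\theta_i$ and $V$ are bounded, hence so are $e_i,\eta_i,x_i$ and $z_j$. The solution is therefore global, and $\tilde w_j,\tilde v_i\in L^2$.

**Step 4: tracking.** Each $\theta_i$ is monotone and bounded, so $A_i+B_iK_i(\theta_i(t))$ converges to a Hurwitz matrix. By (10), $e_i\in L^2$ and $e_i\to0$. Thus $n_j,m_j\in L^2$.

By (E2), write $\tilde s_j=\dot a+b$ with $a,b\in L^2$. By (14), $\psi=\varphi_j-Q^Ta$ satisfies

$$\dot\psi=(S-Q^TQ)(\psi+Q^Ta)+m_j+Q^T(b-n_j).$$

Since $S-Q^TQ$ is Hurwitz, $\psi\in L^2$. Hence $\varphi_j,\dot\varphi_j\in L^2$, and so $\varphi_j\to0$. It follows that $\tilde s_j\to0$. By (E3), $\tilde w_j\to0$ and $\tilde v_i\to0$.

**Step 5: convergence of the states.** Put $\hat\eta_i=e^{-St}\eta_i$, which is bounded. Since $\sum_i\tilde v_i=0$,

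$$\frac d{dt}\sum_i\frac{\hat\eta_i}{\varepsilon_i}=\sum_i(1/\varepsilon_i)'\,\dot\theta_i\,\hat\eta_i.\tag{16}$$

The right side is integrable, so $\sum_i\hat\eta_i/\varepsilon_i$ converges. The $\varepsilon_i$ have positive limits. The differences $\hat\eta_i-\hat\eta_l$ converge, because $\varphi_j\to0$ and the graph is connected.

So every $\hat\eta_i$ converges, and $x_i=x_i^0+\Pi_ie^{St}\hat\eta_i+e_i$ is asymptotic to an element of $\mathcal T$. This proves (a), and hence (b).

**Step 6: the linear version.** Use one fixed solution of (6) with the given $r_i$, and omit $\kappa_i$. Then (15) holds without its last term. The spectral radius hypothesis gives $\dot V\le-c\sum_j|\tilde w_j|^2$ for some $c>0$, and Steps 4 and 5 apply unchanged. The error system is LTI, so convergence is exponential.

Finally, the absolute row sums of $\operatorname{diag}(r_i)L$ are $2r_i\sum_{j\ni i}\delta_j^{-1}$, which gives the local condition. ∎

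In the linear version, (16) also gives

$$\sum_iy_i/\varepsilon_i-Qe^{St}\sum_i\eta_i(0)/\varepsilon_i\to0.$$

This extends the output-sum formula of [1, Theorem 5] to unequal gains.

## 6. Proof of Theorem 2

Step 2 above used only stability of the edges and (4), so it still applies. We need a new edge storage function.

Fix an edge. Solve $\Sigma S=E\Sigma+FQ$ and put $\zeta=\tilde z-\Sigma\varphi$. By (14),

$$\dot\zeta=E\zeta+Fn-\Sigma m,\qquad\tilde w=G\zeta+G\Sigma\varphi.$$

Let $M$ be the symmetric part of $Q^TG\Sigma$, and let $P_\lambda$, $\lambda\in\Omega$, be the orthogonal eigenprojections of $S$. If $Sa=\lambda a$ with $a\ne0$, then $Qa\ne0$ and

$$a^*Ma=\operatorname{Re}\,(Qa)^*Y(\lambda)Qa>0.$$

Hence $\bar M=\sum_\lambda P_\lambda MP_\lambda$ is positive definite. For large $k_0$, the real symmetric matrix

$$P_1=k_0I+\sum_{\lambda\ne\lambda'}\frac{P_\lambda MP_{\lambda'}}{\lambda'-\lambda}$$

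is positive definite, and it satisfies $P_1S+S^TP_1=M-\bar M$.

Let $P_2>0$ solve $P_2E+E^TP_2=-I$, and put $\mathcal E=\varphi^TP_1\varphi+k_1\zeta^TP_2\zeta$. Then

$$\dot{\mathcal E}=\tilde w^TQ\varphi-\varphi^T\bar M\varphi-(G\zeta)^TQ\varphi-k_1|\zeta|^2+2\varphi^TP_1m+2k_1\zeta^TP_2(Fn-\Sigma m).$$

Take $k_1$ large and apply Young's inequality. There are $c,c'>0$ such that, for every edge,

$$\dot{\mathcal E}_j\le\tilde w_j^TQ\varphi_j-c(|\varphi_j|^2+|\zeta_j|^2)+c'(|n_j|^2+|m_j|^2).$$

By the definitions of $n_j$ and $m_j$,

$$\sum_j(|n_j|^2+|m_j|^2)\le\|H\|^2\sum_i\big(|C_ie_i|^2+\varepsilon_i^2\|Q\|^2|\tilde v_i|^2\big).$$

Put $k_2=c'\|H\|^2$, a constant used only in the analysis, and set

$$V=\sum_i\Big(k_2\,e_i^TX_i^{-1}e_i+\frac{|\tilde\eta_i|^2}{2\varepsilon_i}\Big)+\sum_j\mathcal E_j.$$

By (8), (12), and the identity $\sum_i\tilde v_i^TQ\tilde\eta_i=-\sum_j\tilde w_j^TQ\varphi_j$,

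$$\dot V\le-c\sum_j(|\varphi_j|^2+|\zeta_j|^2)+\sum_ik_2\big(r_i+\varepsilon_i^2\|Q\|^2\big)|\tilde v_i|^2+\dot\Theta V.$$

Here $r_i(\theta)$ and $\varepsilon_i(\theta)$ tend to $0$, and $\tilde v$ is a linear function of $(\varphi,\zeta)$. So Lemma 6 applies. The solution is global and bounded, and $\varphi_j,\zeta_j,\tilde v_i\in L^2$.

As in Step 4, $e_i\in L^2$ and $e_i\to0$. Then $\dot\varphi_j,\dot\zeta_j\in L^2$, so $\varphi_j$, $\zeta_j$ and $\tilde v_i$ tend to $0$. Step 5 completes the proof. ∎

## 7. Proof of Theorem 3

Part (a) is a converse passivity argument; compare [10]. Part (b) follows the idea behind small-gain necessity results for nonlinear and time-varying systems [11, 12].

Let $\ell=\lambda_{\max}(L)$, so that $\mu=\rho\ell$, and let $f$ be a corresponding real unit eigenvector. For a node signal write $x_f=\sum_if_ix_i$, and similarly $y_f$ and $v_f$. With $g_j=(H^Tf)_j/\delta_j$,

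$$\sum_jg_js_j=\ell y_f,\qquad v_f=-\sum_jg_j\delta_jw_j.\tag{17}$$

If $(E,F,G)$ is SPR of index 1, with transfer matrix $Y$, then $(E,F,G/\delta_j)$ is SPR of index $\delta_j$. With these **scaled edges**, $z_f=\sum_jg_jz_j$ obeys

$$\dot z_f=Ez_f+\ell Fy_f,\qquad v_f=-Gz_f.\tag{18}$$

**Lemma 7.** Let $\omega\ge0$, and let $a,b\in\mathbb C^p$ (real if $\omega=0$) satisfy $\operatorname{Re}a^*b>|a|^2$. There is an SPR edge of index 1 with $Y(\mathrm i\omega)b=a$. There is also one with $b^*Y(\mathrm i\omega)=a^*$.

*Proof.* Put $t=\operatorname{Re}a^*b/|a|^2>1$ and $c=b-ta$. Then $a^*c$ is imaginary, so

$$R=\frac{ca^*-ac^*}{|a|^2}-\frac{(a^*c)\,aa^*}{|a|^4}$$

is skew-Hermitian, and $(tI+R)a=b$. It suffices to realize $Y(\mathrm i\omega)^{-1}=tI\pm R$, the two signs giving the two claims. Write $\pm R=R_1+\mathrm iR_2$, with $R_1$ real skew-symmetric and $R_2$ real symmetric.

If $\omega=0$, then $R_2=0$, and we take $\dot w=s-(tI+R_1)w$.

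If $\omega>0$, choose $k>0$ with $L_0=kI+R_2/\omega>0$, and then $\alpha>0$ with $t-k\alpha>1$. Put $k'=k(\alpha^2+\omega^2)$ and take

$$L_0\dot w=s-\big((t-k\alpha)I+R_1\big)w-q,\qquad\dot q=-\alpha q+k'w.$$

Substitution gives the required value of $Y(\mathrm i\omega)^{-1}$. The storage function $\frac12w^TL_0w+|q|^2/(2k')$ shows that the edge is SPR of index 1. ∎

### Proof of (a)

Suppose cooperation holds for all scaled edges. Let $\Phi$ and $Z=C\Phi$ be the transfer matrices of one controlled node. Identical initial node and controller states, with zero edge states, give $v\equiv0$. So the $x$-part of every free motion is asymptotic to an element of $\mathcal T$, and $\Phi$ satisfies the pole hypothesis of Lemma 5.

The $f$-weighted signals obey the equations of one controlled node in feedback with (18). Every initial state of this loop arises from some initial state of the network.

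Let $\omega>0$, with $\mathrm i\omega$ not an eigenvalue of the controlled node. Suppose $\operatorname{Re}a^*(\ell Z(\mathrm i\omega)+I)a<0$ for some $a$. Apply Lemma 7 with $b=-\ell Z(\mathrm i\omega)a$ to get $Y(\mathrm i\omega)b=a$. The loop then has a solution with $v_f=\operatorname{Re}(ae^{\mathrm i\omega t})$, contradicting $v\to0$. Hence $\ell Z+I$ has nonnegative Hermitian part almost everywhere on the imaginary axis.

Now take $Y=I/(\tau\lambda+2)$ with $\tau>0$. The loop has bounded trajectories, so the proper rational matrix

$$I-2\big(\ell Z+(\tau\lambda+2)I\big)^{-1}=I-2Y(I+\ell ZY)^{-1}$$

has no poles in the open right half-plane. It is the Cayley transform of $\ell Z+(\tau\lambda+1)I$, so it is a contraction almost everywhere on the imaginary axis. It therefore has no poles on the axis and, by the maximum principle, is a contraction throughout the right half-plane.

Thus $\ell Z+(\tau\lambda+1)I$ is positive real. Letting $\tau\to0$ shows that $Z+I/\ell$ is positive real. Lemma 5 gives $\rho\ell\le1$, a contradiction. ∎

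### Proof of (b)

Since $\rho\ell>1$, some zero block satisfies

$$\ell\langle\Gamma,\Delta\rangle>\|\Gamma\|_F^2,\qquad\text{where }\Delta=WD.\tag{19}$$

If $\Lambda c=\mathrm i\omega c$, then $c^*(\Lambda+\Lambda^T)c=0$, and so $\Lambda^Tc=-\mathrm i\omega c$. Hence a real orthogonal change of basis splits $\Lambda$ into a skew-symmetric block and a block with spectrum in the open right half-plane. Both sides of (19) are additive over this splitting. We may therefore assume that $\Lambda$ is of one of these two types.

**Case 1: $\Lambda$ is skew-symmetric.** Expand (19) in an orthonormal eigenbasis of $\Lambda$, chosen real for the eigenvalue $0$. After conjugating if necessary, we find $c$ with $c^*\Lambda=\mathrm i\omega c^*$, $\omega\ge0$, such that $a=\Gamma^Tc$ and $b=\ell\Delta^Tc$ satisfy $\operatorname{Re}a^*b>|a|^2$.

Use scaled edges with $b^*Y(\mathrm i\omega)=a^*$. By (3) and (18),

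$$\zeta=c^*Wx_f-\ell^{-1}b^*G(\mathrm i\omega I-E)^{-1}z_f$$

satisfies $\dot\zeta=\mathrm i\omega\zeta$ under every control. Choose the initial state so that $\zeta(0)\ne0$.

If all $x_i$ were asymptotic to elements of $\mathcal T$, so would be all $z_j$. Then $\zeta$ would be asymptotic to a sum of exponentials with exponents in $\Omega$. This is impossible, since $\mathrm i\omega\notin\Omega$.

**Case 2: $-\Lambda$ is Hurwitz.** Put $B_s=\Gamma-\frac\ell2\Delta$ and $B_d=-\frac\ell2\Delta$. Inequality (19) says that $\|B_d\|_F>\|B_s\|_F$.

Let $\mathcal G_s$ and $\mathcal G_d$ solve $\Lambda\mathcal G_\bullet+\mathcal G_\bullet\Lambda^T=B_\bullet B_\bullet^T$. Taking traces gives

$$\operatorname{tr}\big((\Lambda+\Lambda^T)(\mathcal G_d-\mathcal G_s)\big)>0,$$

so $c^T\mathcal G_dc>c^T\mathcal G_sc$ for some real $c$. Put $\pi(t)=B_d^Te^{-\Lambda^Tt}c$, so that $\int_0^\infty|\pi|^2=c^T\mathcal G_dc$. For small $\alpha>0$ and large $T$, the solution $\mathcal G>0$ of

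$$\Lambda\mathcal G+\mathcal G\Lambda^T=B_sB_s^T+\alpha I$$

satisfies $\int_0^T|\pi|^2>c^T\mathcal Gc$. Define

$$V(\xi)=\xi^T\mathcal G^{-1}\xi,\qquad \chi=\frac{\beta\,\pi}{\|\pi\|_{L^2[0,T]}},\qquad b=\int_0^Te^{-\Lambda t}B_d\chi(t)\,dt.$$

Then $c^Tb=\beta\|\pi\|_{L^2[0,T]}$. For $\beta<1$ close enough to $1$, the Cauchy–Schwarz inequality gives

$$V(b)\ge\frac{(c^Tb)^2}{c^T\mathcal Gc}>1.$$

*The edges.* Write $\|\cdot\|_k$ for the $L^2$ norm on $[kT,(k+1)T]$. Given signs $\sigma_k=\pm1$, define

$$w_j=\frac{s_j+d_j}{2\delta_j},\qquad d_j(kT+t)=\sigma_k\operatorname{sgn}(g_j)\,\|s_j\|_{k-1}\,\chi(t)\quad(0\le t<T),$$

with $\|s_j\|_{-1}=0$. These edges are causal, and $\|d_j\|_{L^2[0,t]}\le\beta\|s_j\|_{L^2[0,t]}$ for all $t$.

Property (E1) follows from $w_j^Ts_j-\delta_j|w_j|^2=(|s_j|^2-|d_j|^2)/(4\delta_j)$. Property (E2) follows from $(1-\beta)\|s_j\|_{L^2[0,t]}\le2\delta_j\|w_j\|_{L^2[0,t]}$. Property (E3) holds because $\chi$ is bounded.

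*Divergence.* Put $\xi=Wx_f$, $\xi_k=\xi(kT)$, and $a_k=\ell^{-1}\sum_j|g_j|\,\|s_j\|_{k-1}$. By (17), $a_{k+1}\ge\|y_f\|_k$. By (3) and (17), on the $k$-th interval,

$$\dot\xi=\Lambda\xi+B_sy_f+\sigma_ka_kB_d\chi(t-kT).$$

On that interval define

$$\zeta(t)=\xi(t)+\sigma_ka_k\int_t^{(k+1)T}e^{\Lambda(t-\tau)}B_d\chi(\tau-kT)\,d\tau.$$

It solves $\dot\zeta=\Lambda\zeta+B_sy_f$ and runs from $\xi_k+\sigma_ka_kb$ to $\xi_{k+1}$. With $\gamma=\alpha/\|\mathcal G\|$,

$$\tfrac d{dt}V(\zeta)=|B_s^T\mathcal G^{-1}\zeta+y_f|^2-|y_f|^2+\alpha|\mathcal G^{-1}\zeta|^2\ge\gamma V(\zeta)-|y_f|^2.$$

Fix the controller and an initial state with $\xi_0\ne0$. By causality, $\xi_k$ depends only on $\sigma_0,\dots,\sigma_{k-1}$. So we can choose the signs recursively to satisfy $\sigma_k\xi_k^T\mathcal G^{-1}b\ge0$. If the solution ceases to exist at some stage, cooperation has already failed. Otherwise, integration gives

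$$e^{-\gamma T}V(\xi_{k+1})+a_{k+1}^2\ \ge\ V(\xi_k+\sigma_ka_kb)\ \ge\ V(\xi_k)+V(b)\,a_k^2.$$

Thus the positive quantity $e^{-\gamma T}V(\xi_k)+a_k^2$ grows at each step by a factor of at least $\min\{e^{\gamma T},V(b)\}>1$. It would be bounded if the node states were bounded. Hence cooperation fails. ∎

## 8. Remarks

**Adaptation cannot be dropped from Theorem 1(b).** Consider the minimum-phase node $\ddot y=u+v$. Suppose one LTI controller gave cooperation for two such nodes, for all SPR edges and all admissible references.

The proof of Theorem 3(a) would make $Z+I/\ell$ positive real for every $\ell>0$, so $Z$ would be positive real. Since $Z=O(\lambda^{-2})$ at infinity, this forces $Z=0$. The outputs would then not depend on the edge, and a nonzero reference could not be tracked with both edges $Y$ and $2Y$. Controller (9) handles all these networks.

**What is not proved.** The boundary case $\mu=1$ is not decided. Sharpness is proved for identical nodes; for heterogeneous nodes, $\mu<1$ is only claimed to be sufficient. Theorem 3(b) may use nonlinear time-varying edges. No convergence rate is claimed for the adaptive controller, which uses the exact model of its own node.
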